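\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{euscript}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{EG}[THM]{Example}

\newcommand{\M}{\EuScript{M}}
\newcommand{\N}{\EuScript{N}}
\newcommand{\U}{\EuScript{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\zero}{\boldsymbol{0}}

\begin{document}

\title[Integer flows and the $\ell^1$ norm]{Integer flows of a regular
matroid\\ and the $\ell^1$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{regular matroid, integral lattice, isometry, reconstruction}
\subjclass{05B35, 52C07}

\begin{abstract}
Su and Wagner proved that the lattice of integer flows of a regular matroid
determines the matroid, apart from its co-loops. We give a short,
self-contained proof. The inequality $|k|\leq k^2$ for integers $k$ forces an
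isometry of flow lattices to preserve the $\ell^1$ norm, and the hyperplanes
along which this norm fails to be differentiable are the coordinate
hyperplanes. The argument also shows that, in the absence of co-loops, every
isometry is a signed permutation of the coordinates.
\end{abstract}

\maketitle

\section{Introduction.}

An integer flow of a directed graph assigns integers to the edges so that
inflow equals outflow at every vertex. These flows form a lattice under the dot
product. The construction extends to any regular matroid $(\M,E)$. Represent
$\M$ over $\RR$ by the columns of a matrix $M$ that is \emph{totally unimodular}
(TU), meaning that all its minors lie in $\{-1,0,+1\}$. The \emph{lattice of
integer flows} is then
$$
\Lambda(\M)=\ker(M)\cap\ZZ^E,
\qquad\text{with}\qquad
\la\beta,\gamma\ra=\sum_{e\in E}\beta(e)\gamma(e).
$$
An \emph{isometry} of lattices is a group isomorphism that preserves inner
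products. Up to isometry, the choice of $M$ is immaterial.

How much of $\M$ does the abstract lattice remember? The question goes back to
a remark about graphs by Bacher, de~la~Harpe, and Nagnibeda \cite{BHN}, and was
answered by Su and Wagner \cite{SW}. Write $\M_\bullet$ for $\M$ with its
co-loops contracted.

\begin{THM}[Su and Wagner] \label{main}
Two regular matroids $\M$ and $\N$ have isometric lattices of integer flows
exactly when $\M_\bullet$ is isomorphic to $\N_\bullet$.
\end{THM}

The proof in \cite{SW} rebuilds a TU matrix from its Gram matrix. It combines a
metric description of signed circuits, an inclusion/exclusion formula, and an
induction showing that an isometry carries a fundamental basis to the columns of
a TU matrix. For graphs, the theorem is also due to Caporaso and Viviani
\cite{CV}. Greene \cite{Gr} proves a stronger result for graphs by gluing
lattices, and Dancso and Garoufalidis \cite{DG} construct the graphic matroid
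from the faces of the Voronoi cell. The shortest earlier route that we know uses
the conorms of Conway and Sloane \cite{CS}, a Fourier transform over
$\Lambda/2\Lambda$. Chua, Kummer, and Sturmfels \cite{CKS} apply it to graphs,
and Mandelshtam \cite{Ma} to regular matroids.

Our strategy is to replace the Euclidean norm by the $\ell^1$ norm. On integer
vectors the $\ell^1$ norm is at most the squared length, with equality for
vectors with entries in $\{-1,0,+1\}$. Every flow splits into such vectors
without cancellation, and it follows in one line that isometries preserve the
$\ell^1$ norm. A sum of squares of linear forms conceals its terms, but a sum of
absolute values shows each term as a crease along a hyperplane. This recovers the
coordinates, and with them the matroid.

Section 2 contains standard facts about co-loops and the choice of $M$, which
give the easy direction of Theorem \ref{main}. Section 3 proves the converse.
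Section 4 compares the argument with its closest relatives and ends with an
example. No result from the works above is assumed.

\section{Preliminaries.}

\subsection{Circuits and co-loops.}

The circuits of $\M$ are the minimal nonempty supports of vectors in $\ker(M)$.
An element $e$ is a co-loop when it lies in no circuit, or equivalently when all
of $\ker(M)$ vanishes at $e$. Contracting a co-loop is the same as deleting it.
Hence, removing the co-loop columns from $M$ gives a TU representation of
$\M_\bullet$ and merely drops zero coordinates from the flows. So $\M_\bullet$
has no co-loops, and $\Lambda(\M_\bullet)$ is isometric with $\Lambda(\M)$.

\subsection{Change of representation.}

That $\Lambda(\M)$ is well defined up to isometry is classical, and is due in
essence to Camion (see Lemma 13.1.6 of \cite{Ox}). We recall the usual argument
for completeness. It plays no part in the converse direction.

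\begin{LMA} \label{signs}
If TU matrices $M$ and $M'$ represent the same matroid on $E$, then negating
suitable coordinates carries $\ker(M)$ onto $\ker(M')$.
\end{LMA}
\begin{proof}
Discard redundant rows, fix a base $B$, and row-reduce the matrices to $[I\ L]$
and $[I\ L']$, with $I$ in the columns $B$ and the rows indexed by $B$. By
Cramer's Rule, $L$ and $L'$ have entries in $\{-1,0,+1\}$. The minor of either
one on rows $R$ and columns $S$ is nonzero exactly when $(B\setminus R)\cup S$ is
a base. So the same minors, and in particular the same entries, vanish in both.

Form a bipartite graph on $E$ by joining $b$ to $j$ when $L_{bj}\neq0$, and call
this edge \emph{bad} if $L'_{bj}=-L_{bj}$. Suppose that some cycle has an odd
number of bad edges. A shortest such cycle has no chord, so the minor on its
vertices has just two nonzero terms, each $\pm1$. Their product changes sign
from $L$ to $L'$, so the minor vanishes in exactly one of the two matrices, a
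contradiction. Thus every cycle has an even number of bad edges, and there are
signs $\epsilon_e$ with $L'_{bj}=\epsilon_b\epsilon_jL_{bj}$ for all $b$ and $j$.
Multiply each coordinate $e$ by $\epsilon_e$.
\end{proof}

\section{The $\ell^1$ norm, and proof of Theorem 1.}

\subsection{Unit flows.}

For $x\in\RR^E$, let $\|x\|=\sum_{e\in E}|x(e)|$. A \emph{unit flow} is an
element of $\Lambda(\M)$ with all entries in $\{-1,0,+1\}$. Since $|k|\leq k^2$
for every integer $k$, every $\beta\in\Lambda(\M)$ satisfies
\begin{equation} \label{key}
\|\beta\|\leq\la\beta,\beta\ra,
\quad\text{with equality for unit flows.}
\end{equation}
The next lemma is a weak form of a decomposition theorem of Tutte \cite{Tu}. We
prove it by the vertex argument of Hoffman and Kruskal \cite{HK}.

\begin{LMA} \label{split}
Every $\beta\in\Lambda(\M)$ is a sum of unit flows $\alpha_1,\ldots,\alpha_k$
with $\|\beta\|=\|\alpha_1\|+\cdots+\|\alpha_k\|$.
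\end{LMA}
\begin{proof}
For $\beta=\zero$, take the empty sum. Otherwise, let $P$ be the polytope of all
$x\in\ker(M)$ such that each $x(e)$ lies in the closed interval between $0$ and
$\mathrm{sgn}\,\beta(e)$. It contains $\beta/\|\beta\|$, so it has a nonzero
vertex $\alpha$. The columns of $M$ at which $\alpha$ is fractional are linearly
independent, since otherwise $\alpha$ could be moved both ways within $P$. As $M$
is TU, solving $M\alpha=\zero$ for these coordinates by Cramer's Rule gives
integers, so there are no fractional coordinates. Thus $\alpha$ is a nonzero unit
flow, and $\|\beta\|=\|\alpha\|+\|\beta-\alpha\|$. The lemma follows by induction
on $\|\beta\|$.
\end{proof}

\subsection{Invariance of the norm.}

\begin{PROP} \label{norm}
Let $\M$ and $\N$ be regular matroids, and let $\psi:\Lambda(\M)\to\Lambda(\N)$
be an isometry. Then $\|\psi\beta\|=\|\beta\|$ for all $\beta\in\Lambda(\M)$.
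\end{PROP}
\begin{proof}
Write $\beta=\sum_i\alpha_i$ as in Lemma \ref{split}. By the triangle inequality
and (\ref{key}),
$$
\|\psi\beta\|
\leq\sum_i\|\psi\alpha_i\|
\leq\sum_i\la\psi\alpha_i,\psi\alpha_i\ra
=\sum_i\la\alpha_i,\alpha_i\ra
=\|\beta\|.
$$
The same reasoning for $\psi^{-1}$ gives the reverse inequality.
\end{proof}

\subsection{Proof of Theorem 1.}

\begin{proof}
By Subsection 2.1 we may assume that $(\M,E)$ and $(\N,F)$ have no co-loops. If
they are isomorphic, then their lattices are isometric by Lemma \ref{signs}.

Conversely, let $\psi:\Lambda(\M)\to\Lambda(\N)$ be an isometry, and let $M$ and
$N$ be the representing TU matrices. Each lattice spans the corresponding
kernel, so $\psi$ extends to a linear isomorphism from $\ker(M)$ to $\ker(N)$.
For $e\in E$ and $f\in F$, define linear forms on $\ker(M)$ by
$$
u_e(x)=x(e)\qquad\text{and}\qquad v_f(x)=(\psi x)(f).
$$
None of them is zero, because there are no co-loops. Each maps $\Lambda(\M)$ onto
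$\ZZ$, because both lattices are generated by unit flows (Lemma \ref{split}).
Hence any two of these forms with the same kernel $H$ are equal up to sign; let
$w_H$ be one of them. Let $m_H$ count the $u_e$ with kernel $H$, and let $n_H$
count the $v_f$ with kernel $H$. Proposition \ref{norm} says that
$\sum_e|u_e|=\sum_f|v_f|$, that is,
\begin{equation} \label{crease}
\sum_H\,(m_H-n_H)\,|w_H|=0.
\end{equation}
This holds on $\Lambda(\M)$, and so on all of $\ker(M)$ by scaling and
continuity.

Fix one of these finitely many hyperplanes $H$, and choose a point of $H$ lying
on none of the others. At this point $|w_H|$ is not differentiable, while every
other term of (\ref{crease}) is. Therefore $m_H=n_H$.

It follows that there are a bijection $\phi:E\to F$ and signs $\epsilon_e$ such
that
\begin{equation} \label{perm}
(\psi x)(\phi(e))=\epsilon_e\,x(e)
\qquad\text{for all $e\in E$ and $x\in\ker(M)$.}
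\end{equation}
So $\phi$ carries the supports of vectors in $\ker(M)$ onto the supports of
vectors in $\ker(N)$. It therefore carries the circuits of $\M$ onto those of
$\N$, and is an isomorphism of matroids.
\end{proof}

\section{Concluding observations.}

\subsection{The isometries themselves.}

Equation (\ref{perm}) says more than Theorem \ref{main}: once co-loops are
removed, every isometry of flow lattices is induced by a matroid isomorphism and
some changes of sign. For graphs this follows from the proof of Theorem 3.8 of
\cite{Gr}, as is pointed out in \cite{DG}.

\subsection{Related arguments.}

Lemma \ref{split} and (\ref{key}) amount to the formula
$$
\|\beta\|=\min\Big\{\sum_i\la\alpha_i,\alpha_i\ra:\
\beta=\sum_i\alpha_i\ \text{ with all }\alpha_i\in\Lambda(\M)\Big\}.
$$
The idea of testing a flow against its decompositions in the lattice appears in
Section 3 of \cite{SW}, where it is used to recognize signed circuits. Here it
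gives the $\ell^1$ norm of every flow, and no basis or Gram matrix is needed.

The argument also has a known geometric meaning. The Voronoi cell of
$\Lambda(\M)$ is a zonotope, the orthogonal projection of the cube
$[-\frac12,\frac12]^E$ to $\ker(M)$ (see Section 3.5 of \cite{Va}). Its support
function is $\frac12\|\cdot\|$. Thus Proposition \ref{norm} can be deduced from
that description, and the step following (\ref{crease}) is the familiar reason
that a zonotope determines its nonparallel generating segments. Our proof
replaces the determination of the cell by one chain of inequalities.

The route through conorms \cite{CS,CKS,Ma} needs a counterpart of Lemma
\ref{split}, namely that binary cycles lift to unit flows. It then identifies
$\Lambda/2\Lambda$ with the binary cycle space, and the least squared lengths in
the cosets with Hamming weights. Fourier inversion recovers the coordinates
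modulo $2$, and a comparison of the binary and real representations returns to
$\M$. The proof above needs no quotient, second field, or transform, and it
recovers the coordinates over $\ZZ$.

\subsection{An example.}

\begin{EG}
Both matrices must be TU.
\emph{The lattice $\Lambda(\U_{4,5})$ is generated by $(1,1,1,1,1)$. The matrix
$[\,2\ \ {-1}\,]$ represents $\U_{1,2}$, and its integer kernel is generated by
$(1,2)$. Both generators have squared length $5$, so the two lattices are
isometric, but the $\ell^1$ norms are $5$ and $3$. Lemma \ref{split} fails for
the second matrix, and only one of the two inequalities in the proof of
Proposition \ref{norm} survives.}
\end{EG}

\end{document}
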